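\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\title{Short Proofs for the Characterizations\\ of XML Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\e{\varepsilon}
\def\deriv{\mathop{\longrightarrow}\limits}
\def\gen#1{\langle #1\rangle}
\def\Proof{\medskip\par\noindent{\it Proof\/}}
\def\QED{\hfill$\square$\par\medskip}

\begin{document}
\maketitle

\begin{abstract}\noindent
XML-languages model the sets of documents that a document type
definition can specify. Berstel and Boasson characterized them in two
ways, by maximality among the languages with given surfaces, and by
the contexts of their well-formed factors. We give a short,
self-contained proof of both theorems. The main step is one equation:
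each production read off a document is an identity in the syntactic
monoid. We also reprove their theorem that finiteness of surfaces is
decidable, by counting paths in a weighted graph. The resulting test
runs in polynomial time.
\end{abstract}

\begin{quote}\begin{small}
\begin{center}\bf R\'esum\'e\end{center}
\noindent
Berstel et Boasson ont caract\'eris\'e les langages XML par une
propri\'et\'e de maximalit\'e, et par les contextes de leurs facteurs
bien form\'es. Nous en donnons une preuve courte et compl\`ete. Elle
repose sur une seule \'equation: toute production lue dans un document
est une identit\'e du mono\"{\i}de syntaxique. Un comptage de chemins
montre aussi que la finitude des surfaces se d\'ecide en temps
polynomial.
\end{small}\end{quote}

\section{Introduction}

An XML document is a nested arrangement of elements, each enclosed in
a pair of tags. A document type definition (DTD) lists, for each tag,
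the sequences of tags allowed directly below it. Once text and
attributes are erased, a DTD is a grammar with one variable per tag.
Berstel and Boasson \cite{BB} call such grammars XML-grammars.

Having one variable per tag is a strong constraint. Suppose that a book
has paragraphs both in its preface and in its chapters. If a DTD allows
footnotes in the paragraphs of chapters, it must allow them in those of
the preface, because any valid paragraph can take the place of any
other.

The main results of \cite{BB} are two characterizations of the
languages generated by XML-grammars. The first identifies them as the
greatest languages with prescribed regular surfaces, where the surface
of a tag records the sequences found directly below it. The second says
that exchangeability, as in our example, and regularity of the surfaces
are the only constraints. These are Theorems 4.2 and 4.4 of \cite{BB}
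(we use the numbering of the arXiv version), and
Theorems~\ref{maximal} and~\ref{syntactic} below.

The substantial point is that the grammar read off a language with the
exchange property generates no new word. In \cite{BB} this is proved by
an induction on derivations, inside which the children of an element
are exchanged one by one while a context is maintained. That argument
comes after an analysis of leftmost derivations (Lemma 3.3), a
uniqueness theorem for grammars (Proposition 3.8) and another induction
(Lemma 4.1). Here no word is rebuilt by exchanges. We give each
variable a value in the syntactic monoid, and Equation~(\ref{identity})
shows that no production changes the value. Everything else follows
from the fact that the tags of a word determine its derivation tree.
Both ingredients are classical; our contribution is to show that they
suffice.

Section~\ref{notation} fixes the notation, and Section~\ref{elementary}
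proves the fact on derivation trees. The two characterizations are
proved in Section~\ref{characterization}. Section~\ref{finite} is not
needed for them. It shortens the longest proof of \cite{BB}, that of
the decidability of finiteness of surfaces. The historical note in
Section~\ref{history} gives the origins of the ideas used.

\section{Notation}\label{notation}

Let $A$ be a finite set of opening tags, $\bar A$ the set of matching
closing tags, and $T=A\cup\bar A$. Take variables
$V=\{X_a\mid a\in A\}$, and let $U$ be the set of all productions
$$X_a\to aX_{a_1}\cdots X_{a_n}\bar a,
\qquad n\ge0,\quad a,a_1,\ldots,a_n\in A.$$
The terminal words derived from $X_a$ in $U$ form the set $D_a$, and
the words of $D=\bigcup_a D_a$ are the \textit{Dyck primes}, or primes
for short. The \textit{weight} $\delta(w)$ of a word is its number of
opening tags minus its number of closing tags. A prime has weight $0$,
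and its nonempty proper prefixes have positive weight. Hence no prime
is a proper prefix of another.

A set $P\subset U$ amounts to a family of languages
$$R_a=\{a_1\cdots a_n\mid
(X_a\to aX_{a_1}\cdots X_{a_n}\bar a)\in P\},\qquad a\in A,$$
and is called the \textit{standard grammar} of this family. Once an
axiom $X_\alpha$ is chosen, $\gen P\subset D_\alpha$ denotes the
language generated by $P$, the \textit{standard language} of the
family. If all $R_a$ are regular, then $P$ is an \textit{XML-grammar}
and $\gen P$ is an \textit{XML-language}. The empty language is
allowed.

A variable is \textit{useful} if it occurs in a derivation of a
terminal word from the axiom. A grammar is \textit{reduced} if its
productions contain only useful variables; each production then occurs
in such a derivation. Every XML-language has a reduced XML-grammar: if
$B$ is the set of tags of useful variables, replace $R_a$ by
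$R_a\cap B^*$ for $a\in B$, and by $\emptyset$ otherwise.

By the prefix property, a word $w\in D_a$ can be written in only one
way as $au_1\cdots u_n\bar a$ with $u_i\in D_{a_i}$. Its \textit{trace}
is $a_1\cdots a_n$, and its \textit{production} is
$$\pi(w)=(X_a\to aX_{a_1}\cdots X_{a_n}\bar a).$$
For a language $L$, let $F_a(L)$ be the set of words of $D_a$ that are
factors of words of $L$. Their traces form the \textit{surface}
$S_a(L)$. The standard grammar of the surfaces of $L$ is therefore
$$\Pi(L)=\{\pi(w)\mid w\in F_a(L),\ a\in A\}.$$

Finally, $C_L(w)=\{(x,y)\mid xwy\in L\}$ is the set of
\textit{contexts} of $w$. Having the same contexts is a congruence on
$T^*$, since $(x,y)\in C_L(uwv)$ means $(xu,vy)\in C_L(w)$. The
quotient is the \textit{syntactic monoid} of $L$, and the quotient map
is the \textit{syntactic morphism}. A word with the same image as a
word of $L$ has the context $(\e,\e)$, so it is in $L$.

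\section{Elementary Results}\label{elementary}

\begin{lemma}\label{tree}
A prime $z$ has only one derivation tree in $U$. Its inner nodes span
exactly the occurrences of primes in $z$, and a node spanning $w$ uses
the production $\pi(w)$.
\end{lemma}

\Proof. Take any derivation tree of $z$. Each inner node spans a prime,
by definition. Conversely, the first letter of an occurrence of a prime
$w$ is an opening tag, so it is the first child of some node. This node
spans a prime that starts where $w$ does, and so equals $w$ by the
prefix property. Its children factorize $w$ as $au_1\cdots u_n\bar a$
with each $u_i$ prime, so it uses $\pi(w)$. Thus $z$ determines the
tree. \QED

So $\Pi(L)$ is the set of productions used in the trees of $L$, while
$\gen P$ is the set of words of $D_\alpha$ whose tree uses only
productions of $P$. We record this as follows.

\begin{corollary}\label{inclusions}
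For $L\subset D_\alpha$ and $P\subset U$, one has
$$L\subset\gen{\Pi(L)}\qquad\mbox{and}\qquad\Pi(\gen P)\subset P.$$
The second inclusion is an equality if $P$ is reduced. \QED
\end{corollary}

In particular, a reduced XML-grammar is determined by its language.

\section{The Two Characterizations}\label{characterization}

Fix $\alpha\in A$ and a family ${\cal S}=(S_a)_{a\in A}$ of regular
subsets of $A^*$. Let ${\cal L}({\cal S})$ consist of the languages
$L\subset D_\alpha$ with $S_a(L)=S_a$ for every $a$.

\begin{theorem}\label{maximal}
If ${\cal L}({\cal S})$ is not empty, then the standard language of
${\cal S}$ is its greatest element, and is the one and only
XML-language in it.
\end{theorem}

\Proof. Let $P$ be the standard grammar of ${\cal S}$. It is an
XML-grammar, and $L\subset D_\alpha$ is in ${\cal L}({\cal S})$ exactly
when $\Pi(L)=P$. For every such $L$, Corollary~\ref{inclusions} gives
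$L\subset\gen P$, and then
$$P=\Pi(L)\subset\Pi(\gen P)\subset P.$$
So $\gen P$ belongs to the family and is its greatest element. If an
XML-language $\gen Q$ belongs to the family, then
$P=\Pi(\gen Q)\subset Q$. Hence $\gen Q$ contains $\gen P$, and so
equals it. \QED

\begin{remark}\rm
Nonemptiness is implicit in \cite{BB}, where grammars are assumed to be
reduced; by Corollary~\ref{inclusions} it holds whenever the standard
grammar is reduced. It cannot be omitted, since no language over
$\{a,\bar a\}$ has the surface $S_a=\{a\}$.
\end{remark}

\begin{theorem}\label{syntactic}
The XML-languages over $T$ are exactly the languages $L$ with the
following three properties:

{\rm (i)} $L$ is contained in $D_\alpha$ for some tag $\alpha\in A$;

{\rm (ii)} for each $a\in A$, all words of $F_a(L)$ have the same
contexts in $L$;

{\rm (iii)} every surface $S_a(L)$ is regular.
\end{theorem}

A small example shows what (ii) has to prevent.

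\begin{example}\rm
Let $L$ consist of the single word
$a\,b\bar b\,bc\bar c\bar b\,\bar a$. Then $\Pi(L)$ is
$$X_a\to aX_bX_b\bar a,\qquad X_b\to b\bar b\mid bX_c\bar b,\qquad
X_c\to c\bar c.$$
This grammar generates four words. The three new ones appear because
$X_b$ stands for two words, $b\bar b$ and $bc\bar c\bar b$, with
different contexts in $L$.
\end{example}

\Proof\ of Theorem~\ref{syntactic}. Assume (i)--(iii), with
$L\ne\emptyset$, and let $\varphi$ be the syntactic morphism of $L$. By
(ii), $\varphi$ is constant on each $F_a(L)$. Extend $\varphi$ to a
morphism on $(T\cup V)^*$ by taking this constant as $\varphi(X_a)$, or
any value if $F_a(L)$ is empty. A production of $\Pi(L)$ comes from a
word $au_1\cdots u_n\bar a\in F_a(L)$ with $u_i\in F_{a_i}(L)$, so its
two sides have the same value:
\begin{equation}\label{identity}
\varphi(X_a)=\varphi(au_1\cdots u_n\bar a)
=\varphi(aX_{a_1}\cdots X_{a_n}\bar a).
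\end{equation}
Hence every word of $\gen{\Pi(L)}$ has the value $\varphi(X_\alpha)$.
This is also the value of the words of $L$, because
$L\subset F_\alpha(L)$. Therefore $\gen{\Pi(L)}\subset L$. The reverse
inclusion is in Corollary~\ref{inclusions}, and $\Pi(L)$ is an
XML-grammar by (iii).

Conversely, let $L=\gen P$ for a reduced XML-grammar $P$. Then (i) is
clear, and (iii) holds because $\Pi(L)=P$. For (ii), let
$w,w'\in F_a(L)$ and $xwy\in L$. By Lemma~\ref{tree}, this occurrence
of $w$ is spanned by a node $X_a$ in the tree of $xwy$, and $w'$ is
spanned by a node $X_a$ in the tree of some word of $L$. Both trees use
only productions of $P$. Putting the second subtree in place of the
first gives $xw'y\in L$. \QED

\section{Finite Surfaces}\label{finite}

The next statement is Theorem 6.1 of \cite{BB}, with a time bound
added. The proof given there uses the finite sets of Dyck-reduced words
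of the variables, a conjugacy lemma for iterating pairs, two lemmas on
composing such pairs, and an enumeration of skeletons. Integer weights
are enough.

\begin{theorem}\label{decide}
Given a context-free grammar for a language $L\subset D$, one can
decide in polynomial time whether all surfaces of $L$ are finite.
\end{theorem}

We may assume that $L$ is nonempty and is given by a reduced grammar
$G$ in Chomsky normal form, with $m$ variables. All terminal words
derived from a variable $X$ share a context in $L$, so they have a
common weight $\delta(X)$.

Define a directed multigraph $\Gamma$ on the variables. Each production
$X\to YZ$ contributes an edge from $X$ to $Y$ of weight $0$, and an
edge from $X$ to $Z$ of weight $\delta(Y)$. In a derivation tree of $G$
with any root, the branch from the root to the parent of a leaf is a
path of $\Gamma$. Its weight is that of the part of the yield lying to
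the left of the leaf, and distinct leaves give distinct paths.

\begin{lemma}\label{cycles}
The surfaces of $L$ are all finite if and only if every cycle of
$\Gamma$ has positive weight.
\end{lemma}

\Proof. Suppose that all cycles have positive weight, and let $M$ be
the largest of the numbers $\delta(X)$. A path with $\ell$ edges
decomposes into a simple path and at least $\ell/m-1$ cycles, so its
weight tends to infinity with $\ell$. Thus the number $N$ of paths of
weight at most $M$ is finite.

Let $w=au_1\cdots u_n\bar a$, with each $u_i$ prime, occur in a word of
$L$. In a derivation tree of this word in $G$, take the lowest node
whose yield $pws$ covers the occurrence. It uses a production
$X\to YZ$, and the yield of $Y$ is $p$ followed by a nonempty proper
prefix of $w$. Hence $\delta(p)+1\le\delta(Y)\le M$. The branches from
this node towards the first letters of $u_1,\ldots,u_n$ are $n$
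distinct paths, each of weight $\delta(p)+1$. So $n\le N$, and the
surfaces are finite.

Suppose now that some cycle has weight at most $0$. It gives a
derivation $X\deriv^+gXd$ with $g,d\in T^*$, $gd\ne\e$ and
$\delta(g)\le0$. There are words $x,v,y$ with $xg^nvd^ny\in L$ for all
$n$. These words have no prefix of negative weight, so $\delta(g)=0$.
They have weight $0$, so $\delta(d)=0$. Thus some nonempty word $u$ of
weight $0$ has all its powers among the factors of $L$. Moving a prefix
of least weight to the end of $u$, we may assume that no prefix of $u$
has negative weight.

Wherever $u$ occurs in a word of $L$, it begins with an opening tag, so
a prime starts there. This prime ends within $u$ because $\delta(u)=0$.
Repeating this with the rest of $u$ shows that $u$ is a product of
primes. Hence words of $L$ contain arbitrarily long products of primes.
Adjacent primes are siblings in the tree of Lemma~\ref{tree}, since the
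span of a node other than the root is followed by that of the next
sibling or by the closing tag of the parent. So there are arbitrarily
long traces, and some surface is infinite. \QED

\Proof\ of Theorem~\ref{decide}. A reduced Chomsky normal form is
computable in polynomial time. The weights $\delta(X)$ are obtained
bottom-up, using one production for each variable. They have $O(m)$
bits, because each variable derives a word of length at most $2^m$. By
Lemma~\ref{cycles}, it remains to check that all closed paths with
between $1$ and $m$ edges have positive weight. Their least weights are
the diagonal entries of the first $m$ powers of the weight matrix of
$\Gamma$ in the $(\min,+)$ semiring. \QED

\section{Historical Note}\label{history}

Surfaces, standard grammars and the three theorems above, apart from
the time bound, are due to Berstel and Boasson \cite{BB}. The tools
used in our proofs have the following sources.

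\paragraph{Parenthesis grammars.} That brackets display the derivation
tree is the starting point of McNaughton \cite{McNaughton} and Knuth
\cite{Knuth}. Lemma~\ref{tree} is this observation with one variable
per pair of brackets. Its prefix argument also appears in \cite{BB}, as
does the substitution that proves the necessity of (ii).

\paragraph{Local tree languages.} Seen as sets of trees, XML-languages
are the unranked form of the local sets, for which see Rogers
\cite{Rogers}. Papakonstantinou and Vianu \cite{PV} characterize the
regular tree languages definable by a DTD by closure under subtree
substitution. Martens, Neven, Schwentick and Bex \cite{MNSB} give
exchange characterizations for XML Schema. The proofs of such results
known to us assemble a target tree by successive exchanges, and keep
track of the part already made correct. Equation~(\ref{identity})
replaces this construction and its invariant.

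\paragraph{Congruential grammars.} Treating variables as syntactic
classes is an established idea. Berstel and Boasson themselves use the
syntactic congruence to characterize the larger family of balanced
languages \cite{Balanced}. The closest antecedents of our argument are
in grammatical inference. Clark and Eyraud \cite{CE} turn the
multiplication of the syntactic monoid into a grammar. Kanazawa and
Kapp\'e \cite{KK} observe that, to see whether each variable stays
within one class of a congruence, it is enough to test each production
on representatives. The proof of Theorem~\ref{syntactic} applies this
principle to $\Pi(L)$, where the factor that defines a production also
shows that it passes the test.

\paragraph{Weights and surfaces.} The criterion of Lemma~\ref{cycles}
is a numerical form of the absence of flat pairs in
\cite[Lemma 6.5]{BB}; the new part is its proof by counting paths.
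Shortest-path methods have been used before to test that the words of a
grammar have no prefix of negative weight, see \cite{KSSK,LLS}.
Bertoni, Choffrut and Palano \cite{BCP} prove a pumping property of
surfaces. Minamide and Tozawa \cite{MT} build on \cite{BB} to validate
a context-free grammar against an XML-grammar in exponential time.

\end{document}
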